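\documentclass[reqno]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\aca}{\mathsf{ACA_0^{-}}}
\newcommand{\schoice}{\mathsf{\Sigma^1_1\mbox{-}AC_0^{-}}}

\begin{document}

\title[A short proof of predicative definability]{A short proof that domain independent quantifiers are predicatively definable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Walsh has shown that, over any theory containing $\Sigma^1_1$-choice, a generalized quantifier which persists under extensions of Henkin models is $\Sigma^1_1$-definable, so that a domain independent one is $\Delta^1_1$-definable. His argument adapts Marker's proof of Feferman's Preservation Theorem, and builds an embedding between recursively saturated models. This paper gives a proof from the Compactness Theorem alone. We give the quantifier and its negation separate families of witnessing constants, separate the two resulting theories by a quantifier-free sentence, and quantify the constants away. We also derive Walsh's theorem on bounded definability, without his restriction to finitely many individual constants.
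\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Domain independence and conservativity are the two best known constraints on the quantifiers of natural language.\footnote{See Peters-Westerst{\aa}hl \cite{PW} for these constraints and their history.} Walsh \cite{Walsh} recently formulated them for Henkin models, and showed that they then limit the logical complexity of a quantifier. His main theorem says that domain independence yields a $\Delta^1_1$-definition, and that its upward half yields a $\Sigma^1_1$-definition. A companion theorem uses conservativity to bound the quantifiers in the definition.\footnote{\cite[Theorems 8.1, 8.3]{Walsh}. His further results, on first-order definability and on cardinality quantifiers, are not treated here.} As he explains, the main theorem is a version of Feferman's Preservation Theorem, and his proof is a specialization of Marker's.\footnote{\cite{Feferman}, \cite{Marker}. Feferman's paper extends his joint work with Kreisel \cite{FK}.}

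This paper gives a simpler proof of the main theorem. The point is that, once there are enough witnessing constants, one model's being a substructure of another can be secured by their agreeing on certain atomic sentences. So no embedding has to be constructed. Compactness supplies a quantifier-free sentence, and the desired definition is obtained by putting a prefix in front of it.

This is of interest because the theorem is addressed to semanticists as well as to logicians, and the proof needs only the material of a first course in logic. It uses no saturated models, back-and-forth argument, cut elimination or interpolation theorem. It also treats finite and infinite models, and countable and uncountable signatures, in the same way.

Here is the plan. In \S\S\ref{sec:henkin}-\ref{sec:constraints} we recall Walsh's definitions. In \S\ref{sec:statement} we state the two theorems and compare the argument with earlier ones. The main theorem is proved in \S\ref{sec:proofmain} and its companion in \S\ref{sec:proofbounded}. We close with two questions in \S\ref{sec:further}.

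\section{Henkin models and predicative theories}\label{sec:henkin}

The language has a sort for individuals and, for each $n\geq 1$, a sort for $n$-ary relations. A signature is a set, of any size, of constants of these sorts. The atomic formulas are $s=t$ and $Xt_1\cdots t_n$, where $s,t,t_i$ are individual variables or constants and $X$ is an $n$-ary relation variable or constant. Identity between relations abbreviates coextensiveness. Set-theoretic notation, such as $X\subseteq Y$ or $X\cap Y$, is likewise eliminated by its first-order definition.

A \emph{Henkin model} $\mathcal{A}$ consists of a non-empty set $A$ of individuals, non-empty ranges $S_n[A]\subseteq P(A^n)$ for the $n$-ary relation variables, and a denotation for each constant in the range of its sort. By ``model'' we always mean a Henkin model, and $\models$ is consequence over these. The only result we quote is the following.\footnote{\cite{Henkin1950}; see also \cite[\S\S4.3-4.4]{Enderton}. It is an instance of the same result for many-sorted first-order logic, since replacing each element of a relation sort by its extension changes no truth values.}

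\begin{thm} (Completeness and Compactness).

If $\Gamma\models\varphi$, then $\Gamma$ proves $\varphi$, and so $\Gamma'\models\varphi$ for some finite $\Gamma'\subseteq\Gamma$.
\end{thm}

A formula is \emph{first-order} if it quantifies only over individuals. Prefixing a block of existential (resp.\ universal) relation quantifiers to such a formula gives a \emph{$\Sigma^1_1$-formula} (resp.\ \emph{$\Pi^1_1$-formula}). The theory $\aca$ has the comprehension axioms $\exists X\,\forall\overline{x}\,(X\overline{x}\leftrightarrow\varphi)$ for first-order $\varphi$ not containing $X$. The theory $\schoice$ adds, for $\Sigma^1_1$-formulas $\varphi$, the choice axioms
\begin{equation}\label{eqn:choice}
\forall\overline{x}\;\exists X\;\varphi(\overline{x},X)\rightarrow\exists Y\;\forall\overline{x}\;\varphi(\overline{x},Y[\overline{x}]),
\end{equation}
where $\varphi(\overline{x},Y[\overline{x}])$ results from replacing each $X\overline{t}$ by $Y\overline{x}\,\overline{t}$. Parameters are allowed in both schemas. The converse of (\ref{eqn:choice}) holds by comprehension.

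\section{Semantic constraints and definability}\label{sec:constraints}

The definitions in this section are those of \cite[\S\S3-5, 7-8]{Walsh}. A \emph{generalized quantifier} is a formula $Q(\overline{R})$ whose free variables are the relation variables $\overline{R}$. All the properties of quantifiers below are relative to a background theory $T$ extending $\aca$.

\begin{defn} (Substructures and independence).

We call $\mathcal{A}$ a \emph{substructure} of $\mathcal{B}$ when $A\subseteq B$, each $S_n[A]\subseteq S_n[B]$, individual constants have the same denotation in both, and $C^{\mathcal{A}}=C^{\mathcal{B}}\cap A^n$ for each $n$-ary $C$ in the signature.

The quantifier $Q$ is \emph{Henkin upward independent} if $\mathcal{A}\models Q(\overline{R})$ implies $\mathcal{B}\models Q(\overline{R})$ whenever $\mathcal{A}$ is a substructure of $\mathcal{B}$, both satisfy $T$, and $\overline{R}$ is from $\mathcal{A}$. It is \emph{Henkin downward independent} if $\neg Q$ is Henkin upward independent, and \emph{Henkin domain independent} if it has both properties.
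\end{defn}

\begin{defn} (Definability).

The quantifier $Q(\overline{R})$ is \emph{$\Sigma^1_1$-definable} if $T$ proves it equivalent to a $\Sigma^1_1$-formula $\Phi(\overline{R})$.\footnote{By adding tautologous conjuncts, one can always arrange that every variable of $\overline{R}$ actually occurs in $\Phi$.} Likewise for \emph{$\Pi^1_1$-definable}; and \emph{$\Delta^1_1$-definable} means both.
\end{defn}

The remaining notions are needed only for the companion theorem. We write $\mathscr{U}\overline{R}$ for the set of individuals which occur in some tuple of some member of $\overline{R}$. For unary $U$, the tuple $U\cap\overline{R}$ is obtained by intersecting each $n$-ary member of $\overline{R}$ with $U^n$. The formula $\varphi^U$ is obtained from $\varphi$ by restricting individual quantifiers to $U$ and $n$-ary relation quantifiers to subsets of $U^n$.

\begin{defn} (Conservativity, existential import, bounded definability).

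Let the variables of $Q(\overline{R},\overline{R}')$ be divided as shown, and put $U=\mathscr{U}\overline{R}$. Then:
\begin{enumerate}[leftmargin=*]
\item $Q$ is \emph{Henkin conservative} if $T$ proves $Q(\overline{R},\overline{R}')\leftrightarrow Q(\overline{R},U\cap\overline{R}')$.
\item $Q$ has \emph{strong existential import} if $T$ proves $Q\rightarrow\exists x\,Ux$, and also proves $Q\rightarrow Uc$ for each individual constant $c$.
\item $Q$ is \emph{bounded $\Delta^1_1$-definable} if $T$ proves $Q\leftrightarrow\Phi^U$ for some $\Sigma^1_1$-formula $\Phi(\overline{R},\overline{R}')$, and also for some $\Pi^1_1$-formula $\Phi(\overline{R},\overline{R}')$.
\end{enumerate}
\end{defn}

\begin{defn} (Internal substructures).

A non-empty $A\in S_1[B]$ containing the denotations of all individual constants determines a substructure $\mathcal{A}$ of a model $\mathcal{B}$ of $T$, with $S_n[A]=S_n[B]\cap P(A^n)$. Such substructures are called \emph{internal}. If all of them satisfy $T$, then $T$ is \emph{closed downward under internal substructures}.
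\end{defn}

\section{Statement of main results}\label{sec:statement}

The main theorem is \cite[Theorem 8.1]{Walsh}:

\begin{restatable}{thm}{thmmain}\label{thm:main} (From independence to definability).

Let $T$ be any extension of $\schoice$. Relative to $T$:
\begin{enumerate}[leftmargin=*]
\item every Henkin upward independent quantifier is $\Sigma^1_1$-definable;
\item every Henkin downward independent quantifier is $\Pi^1_1$-definable;
\item every Henkin domain independent quantifier is $\Delta^1_1$-definable.
\end{enumerate}
\end{restatable}

There are two established routes to results of this kind. The first is Marker's \cite{Marker}, which is taken in \cite[\S\S15-16]{Walsh}. There compactness reduces the problem to a pair of models, the second of which satisfies the $\Sigma^1_1$-theory of the first. After the finite case is set aside, the pair is replaced by a countable recursively saturated one. An embedding is then built in stages by realizing two kinds of types, and its image is shown to be a Henkin model. The second route is to apply a refinement of Craig's interpolation theorem which keeps track of how each sort is quantified. The application is brief, but the work has moved into the interpolation theorem. Such theorems were obtained proof-theoretically by Feferman \cite{FefermanLectures}, by forcing by Stern \cite{Stern}, and model-theoretically by Otto \cite{Otto}.\footnote{For a survey of these theorems and their use in proving preservation theorems, see ten Cate-Comer \cite[\S2.2, \S3.2]{tCC}.}

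The proof in \S\ref{sec:proofmain} is direct, but its ingredients are classical. The constants are Henkin's \cite{Henkin1949}, and the passage to the named part of a model is the Tarski-Vaught argument \cite{TV}. Its closest relatives are two proofs of Craig's theorem. In the Henkin-style proof, a constant in a separating sentence is quantified existentially or universally according to the side which introduced it, and we use the same device.\footnote{\cite{Henkin1963}, \cite[Theorem 2.2.20]{CK}.} In the two-stage proof, one first finds a quantifier-free interpolant and then turns its terms into a quantifier prefix, and we proceed in the same order.\footnote{See Kreisel-Krivine \cite{KK}, Huang \cite{Huang}, Baaz-Lolic \cite{BL}, and Wernhard \cite{Wernhard}.} But the former builds a maximal inseparable pair of theories sentence by sentence, and the latter goes through Skolemization and Herbrand's theorem or a proof calculus. We avoid both by laying down all the witness axioms at the outset. The substructure relation then corresponds to a single restriction on which constants may appear in the quantifier-free sentence.

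The companion theorem is \cite[Theorem 8.3]{Walsh}, except that we do not assume that there are only finitely many individual constants:

\begin{restatable}{thm}{thmbounded}\label{thm:bounded} (From conservativity to bounded definability).

Let $T$ extend $\schoice$ and be closed downward under internal substructures. Relative to $T$, every Henkin domain independent, Henkin conservative quantifier with strong existential import is bounded $\Delta^1_1$-definable.
\end{restatable}

Its derivation from Theorem~\ref{thm:main}, in \S\ref{sec:proofbounded}, is Walsh's relativization argument together with one more use of compactness.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\thmmain*

Say that a sentence $\theta$ \emph{separates} $\Gamma$ from $\Delta$ if $\Gamma\models\theta$ and $\Delta\models\neg\theta$. Our task is to separate $T+Q$ from $T+\neg Q$ by a $\Sigma^1_1$-sentence.

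\begin{proof}
Part (2) is part (1) applied to $\neg Q$, and together they give (3). So let $Q(\overline{R})$ be Henkin upward independent.

Regard $\overline{R}$ as new constants, and let $L_0$ be the enlarged signature. Form $L_{k+1}$ from $L_k$ by adding, for each $L_k$-sentence $\sigma=\exists v\,\varphi(v)$ not already treated, two new constants $a_\sigma$ and $b_\sigma$ of the same sort as $v$. Here $v$ may be an individual or a relation variable. For $c=a_\sigma$ or $c=b_\sigma$, the \emph{witness axiom} of $c$ is $\sigma\rightarrow\varphi(c)$. In the signature $\bigcup_k L_k$, put
\begin{align*}
\Gamma &= T+Q(\overline{R})+\text{the witness axioms of all the $a$-constants},\\
\Delta &= T+\neg Q(\overline{R})+\text{the witness axioms of all the $b$-constants}.
\end{align*}
Call a sentence \emph{shared} if it is quantifier-free and contains no $b$-constant of a relation sort. Note that every individual constant is allowed in shared sentences.

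\medskip
\noindent\emph{Step 1: No model of $\Gamma$ agrees with a model of $\Delta$ on all shared sentences.}

Suppose that $\mathcal{A}\models\Gamma$ and $\mathcal{B}\models\Delta$ agree. In each model, discard the individuals and relations which no constant denotes, and restrict the remaining relations to the remaining individuals. By induction, no sentence changes its truth value. For atomic sentences are unaffected, and both before and after the change, $\exists v\,\varphi(v)$ holds iff $\varphi(c)$ holds for some constant $c$: before by the witness axioms, and after because everything is named.

The two models satisfy the same equations between individual constants. So $c^{\mathcal{A}}\mapsto c^{\mathcal{B}}$ is a bijection from $A$ to $B$, and by renaming individuals we may take it to be the identity. If $C$ is a relation constant other than a $b$-constant, then all the sentences $Cc_1\cdots c_n$ are shared, and so $C^{\mathcal{A}}=C^{\mathcal{B}}$. This applies to the original signature, to $\overline{R}$, and to the $a$-constants. Moreover, every relation of $\mathcal{A}$ is denoted there by some constant $D$, and hence by the $a$-constant for $\exists X\,(X=D)$. Therefore $S_n[A]\subseteq S_n[B]$ for all $n$. So in the original signature $\mathcal{A}$ is a substructure of $\mathcal{B}$, both satisfy $T$, and $Q(\overline{R})$ holds in $\mathcal{A}$ but not in $\mathcal{B}$. This contradicts upward independence.

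\medskip
\noindent\emph{Step 2: Some shared sentence $\theta$ separates $\Gamma$ from $\Delta$.}

Let $\Theta$ be the set of shared consequences of $\Gamma$, and let $\mathcal{B}\models\Delta$. By Step~1, the shared sentences true in $\mathcal{B}$ are jointly inconsistent with $\Gamma$. By compactness, the negation of a finite conjunction of them lies in $\Theta$, and so $\mathcal{B}\not\models\Theta$. Thus $\Delta+\Theta$ has no model. By compactness again, $\Delta\models\neg\theta$ for some finite conjunction $\theta$ of members of $\Theta$.

\medskip
\noindent\emph{Step 3: Quantifying the constants away.}

By compactness, $\Gamma\models\theta$ and $\Delta\models\neg\theta$ need only finitely many witness axioms. Let $c_1,\ldots,c_m$ list the $a$- and $b$-constants which occur in these axioms or in $\theta$, with those introduced at earlier stages coming first. For $0\leq i\leq m$, let $\Gamma_i$ and $\Delta_i$ result from $\Gamma$ and $\Delta$ by dropping all witness axioms except those of $c_1,\ldots,c_i$. Because of the ordering, $c_i$ occurs neither in $\Gamma_{i-1}$ nor in $\Delta_{i-1}$. Put $\theta_m=\theta$ and
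\begin{equation*}
\theta_{i-1}=
\begin{cases}
\exists v\;\theta_i[v/c_i] & \text{if $c_i$ is an $a$-constant},\\
\forall v\;\theta_i[v/c_i] & \text{if $c_i$ is a $b$-constant},
\end{cases}
\end{equation*}
where $[v/c_i]$ replaces $c_i$ by a fresh variable $v$ of its sort.

We show by downward induction that $\theta_i$ separates $\Gamma_i$ from $\Delta_i$. This holds for $i=m$. Suppose it holds for $i$, and that $c_i=a_\sigma$. Any model of $\Gamma_{i-1}$ becomes a model of $\Gamma_i$ when $c_i$ is reinterpreted as a witness to $\sigma$, if there is one. So it satisfies $\exists v\,\theta_i[v/c_i]$. Any model of $\Delta_{i-1}=\Delta_i$ remains a model of $\Delta_i$ however $c_i$ is reinterpreted. So it satisfies $\neg\exists v\,\theta_i[v/c_i]$. If instead $c_i=b_\sigma$, exchange $\Gamma$ with $\Delta$ and $\theta_i$ with $\neg\theta_i$ in this argument.

Thus the $L_0$-sentence $\theta_0$ separates $T+Q(\overline{R})$ from $T+\neg Q(\overline{R})$. That is, $T\models Q(\overline{R})\leftrightarrow\theta_0$.

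\medskip
\noindent\emph{Step 4: Applying choice.}

The sentence $\theta_0$ is prenex. Its universal relation quantifiers come from $b$-constants of a relation sort, and these do not occur in $\theta$. So those quantifiers are vacuous, and we delete them. The remaining relation quantifiers are existential. Working from the inside out, we move them to the front: they commute with $\exists x$, and they pass through $\forall x$ one at a time by (\ref{eqn:choice}) and its converse. The result is a $\Sigma^1_1$-sentence $\Phi(\overline{R})$ equivalent to $Q(\overline{R})$ in $T$. Since the constants $\overline{R}$ do not occur in $T$, it follows that $T$ proves $\forall\overline{R}\,(Q(\overline{R})\leftrightarrow\Phi(\overline{R}))$.
\end{proof}

\begin{rmk} (An exact characterization).

Step~1 applies upward independence only to a pair with $A=B$. Conversely, $\Sigma^1_1$-formulas persist upward in such pairs, since the witnesses are retained and first-order formulas keep their truth values. So over any $T$ extending $\schoice$, a quantifier is $\Sigma^1_1$-definable iff it persists under the extensions which add no individuals. This corresponds to the case of Feferman's theorem in which the sort of individuals is held fixed.
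\end{rmk}

Choice enters only in Step~4, and it cannot simply be omitted:

\begin{ex} (Failure over $\aca$).

For binary $R$, let $Q(R)$ say that for every $x$ there is a linear order of $\{y:Rxy\}$. This is Henkin upward independent relative to $\aca$, since old individuals keep their witnesses and the empty order serves for new ones.

Let $M$ be an equivalence relation whose classes are finite and of unbounded size, and let $N$ be an elementary extension with an infinite class. Equip each with its parametrically definable relations, obtaining two models of $\aca$. Any $\Sigma^1_1$-formula true of the equivalence relation in the first is true of it in the second, since the definitions of the witnesses can be reused. Now $Q$ holds in the first, because finite relations are definable. But it fails in the second: given finitely many parameters, some transposition of two members of the infinite class is an automorphism fixing them, and it preserves no linear order of that class. So $Q$ is not $\Sigma^1_1$-definable relative to $\aca$.
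\end{ex}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:proofbounded}

\thmbounded*

\begin{proof}
Let $Q(\overline{R},\overline{R}')$ be such a quantifier and put $U=\mathscr{U}\overline{R}$. Let $\Phi$ be either the $\Sigma^1_1$- or the $\Pi^1_1$-definition of $Q$ given by Theorem~\ref{thm:main}. Let $E$ consist of $\exists x\,(x=x)$ and the sentences $\exists x\,(x=c)$ for the individual constants $c$ of the signature.

Suppose that $\mathcal{B}\models T$, and that $\overline{R},\overline{R}'$ from $\mathcal{B}$ satisfy $\varepsilon^U$ for all $\varepsilon\in E$. Then $U$ is non-empty and contains the denotations of the individual constants. So it determines an internal substructure $\mathcal{A}$, which satisfies $T$. For every formula $\varphi$, all $\overline{x}$ from $U$, and all relations $\overline{P}$ from $\mathcal{B}$, we have
\begin{equation}\label{eqn:relativize}
\mathcal{A}\models\varphi(\overline{x},U\cap\overline{P})\iff\mathcal{B}\models\varphi^U(\overline{x},\overline{P}).
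\end{equation}
This is by induction on $\varphi$. Atomic formulas concern only individuals in $U$. The quantifiers of $\mathcal{A}$ have the same ranges as the restricted quantifiers of $\mathcal{B}$, and the relations in these ranges are unchanged by intersection with $U$.

We now apply in turn conservativity, domain independence, the choice of $\Phi$, and (\ref{eqn:relativize}) together with $U\cap\overline{R}=\overline{R}$:
\begin{align*}
\mathcal{B}\models Q(\overline{R},\overline{R}')
&\iff\mathcal{B}\models Q(\overline{R},U\cap\overline{R}')
\iff\mathcal{A}\models Q(\overline{R},U\cap\overline{R}')\\
&\iff\mathcal{A}\models\Phi(\overline{R},U\cap\overline{R}')
\iff\mathcal{B}\models\Phi^U(\overline{R},\overline{R}').
\end{align*}
By compactness, with $\overline{R},\overline{R}'$ read as constants, there is a finite conjunction $\varepsilon$ of members of $E$ such that $T$ proves $\varepsilon^U\rightarrow(Q\leftrightarrow\Phi^U)$. By strong existential import, $T$ proves $Q\rightarrow\varepsilon^U$. Hence $T$ proves $Q\leftrightarrow(\varepsilon^U\wedge\Phi^U)$.

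Let $\Psi$ result from conjoining $\varepsilon$ to the first-order part of $\Phi$, so that $\Psi$ is $\Sigma^1_1$ or $\Pi^1_1$ according as $\Phi$ is. The restricted relation quantifiers have non-empty ranges, as these include the empty relation. So $\Psi^U$ is equivalent to $\varepsilon^U\wedge\Phi^U$, and thus to $Q$.
\end{proof}

\section{Further Questions}\label{sec:further}

First, Walsh asks for a procedure leading from independence to a definition \cite[\S19]{Walsh}. Steps 3 and 4 are explicit, but the sentence $\theta$ and the list $c_1,\ldots,c_m$ come from compactness, and we have no estimate of their size. How long must the definition be, in terms of the length of a formal proof of independence?

Second, each use of (\ref{eqn:choice}) in Step~4 raises the arity of a quantified relation. Is there a linguistically natural constraint which bounds these arities in terms of the arities of $\overline{R}$?

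\end{document}
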